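\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[french,english]{babel}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{imain}{Theorem}
\renewcommand{\theimain}{\Alph{imain}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Irrational pencils and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\selectlanguage{english}
\maketitle

\begin{abstract}
Nicol\'as and Py showed that an irrational pencil with finite nonempty critical set on a compact complex $n$-fold, once pulled back to the universal cover of its base, has infinite $n$-th Betti number. We give a short proof which uses no Morse theory, no Milnor fibers and no cell attachments. We put the critical values on a line, build $n$-cycles on each side of that line, and find that their intersection number is a sum of squares. One isolated critical point is enough.
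\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nicol\'as et Py ont montr\'e qu'un pinceau irrationnel de lieu critique fini et non vide sur une vari\'et\'e complexe compacte de dimension $n$, relev\'e au rev\^etement universel de sa base, a un $n$-i\`eme nombre de Betti infini. Nous en donnons une preuve courte, sans th\'eorie de Morse, ni fibres de Milnor, ni attachements de cellules. On aligne les valeurs critiques, on construit des $n$-cycles de part et d'autre de cette droite, et leur nombre d'intersection est une somme de carr\'es. Un seul point critique isol\'e suffit.
\end{abstract}
\selectlanguage{english}

\section{Introduction}

\subsection{Finiteness properties and irrational pencils}

A group is of type ${\rm FP}_{\ell}$ when its trivial module $\mathbb{Z}$ has a projective resolution which is finitely generated up to degree $\ell$, see~\cite{brown}. Its rational homology is then finite dimensional up to that degree. An infinite Betti number therefore obstructs this property, and with it the existence of a finite classifying space. Dimca, Papadima and Suciu~\cite{dps} used this obstruction to answer a question of Koll\'ar~\cite[\S 0.3.1]{kollar}. They found smooth projective varieties whose fundamental groups are not commensurable to any group with a quasi-projective classifying space. These varieties are fibers of maps from products of curves to an elliptic curve.

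\medskip
\noindent{\bf Notations.} We fix a connected compact complex manifold $X$ of dimension $n\ge 2$, a closed Riemann surface $S$ of genus at least $1$, and an \emph{irrational pencil} $f:X\to S$, that is, a holomorphic surjection with connected fibers. We write $\Lambda$ for the kernel of $f_{\ast}:\pi_1(X)\to\pi_1(S)$ and $\widehat{X}\to X$ for the covering with fundamental group $\Lambda$. Homology has rational coefficients throughout.

\medskip
Nicol\'as and Py showed that the phenomenon found in~\cite{dps} is general.

\begin{thm}[Theorems A and B in~\cite{np}]\label{np}
Suppose that the critical set of $f$ is finite and nonempty. Then $H_n(\widehat{X},\Q)$ has infinite dimension. If $X$ is aspherical, so does $H_n(\Lambda,\Q)$, and $\Lambda$ is not of type ${\rm FP}_n$.
\end{thm}

This note gives a simpler proof of Theorem~\ref{np}.

\subsection{Irrational pencils and intersection numbers}

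From now on we assume only that \emph{$f$ has an isolated critical point $q$}. It may be degenerate, and the rest of the critical set is arbitrary. The following two statements thus contain Theorem~\ref{np}.

\begin{imain}\label{A}
The intersection form on $H_n(\widehat{X},\Q)$ has infinite rank. In particular, this vector space has infinite dimension.
\end{imain}

\begin{imain}\label{B}
When $X$ is aspherical, $H_n(\Lambda,\Q)$ has infinite dimension, so that $\Lambda$ fails to be of type ${\rm FP}_n$.
\end{imain}

Theorem~\ref{B} is a consequence of Theorem~\ref{A}, since an aspherical $\widehat{X}$ is a classifying space for $\Lambda$. Theorem~\ref{A} is proved in Section~\ref{proof}. The idea is that once the critical values lie on a line, the two half-planes bounded by this line contain no critical value, so their preimages are products. Each nondegenerate critical point sends a small $n$-disk into each of these two products. Most linear combinations of the disks close up into cycles, and cycles on opposite sides can only meet at the critical points. Here is how this compares with earlier work.

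\medskip
\noindent$\bullet$ The proof in~\cite{np}, which builds on~\cite{dps,kapovich}, determines the homotopy type of $\widehat{X}$. Every critical point is split into nondegenerate ones, counted by the Milnor number. The base is exhausted by disks, and Lefschetz theory shows that each step attaches $n$-cells. The Betti numbers are then followed along the exhaustion by Mayer--Vietoris sequences.

\noindent$\bullet$ The same cells can be obtained from the local theory of isolated singularities~\cite[Lemma 3.3]{dps} or, in the nondegenerate case, from Morse theory for the squared modulus of a lift of $f$~\cite[Remark 4.7]{dps}. The exact sequence of the pair formed by $\widehat{X}$ and a fiber would then shorten the end of the argument of~\cite{np}. All these routes rest on a theorem describing how the topology changes across a singular fiber. We need no such theorem, and no exhaustion. We keep from~\cite{np} the counting principle: infinitely many critical points face the finite dimensional homology of one fiber.

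\noindent$\bullet$ Our disks are germs of Lefschetz thimbles and of their duals. The duality between the two is classical~\cite{pham,witten}. So is the closing up of combinations of thimbles into cycles, see~\cite{lamotke,auroux,seidel}. The perturbation in Observation~\ref{perturb} is the one Milnor uses to prove that multiplicities are positive~\cite[Appendix B]{milnor}. What we add is the remark that, with the critical values on a line, these devices prove the theorem without any description of $\widehat{X}$.

\noindent$\bullet$ Corr\^ea, Koll\'ar, Schreieder and Wang~\cite{cksw2} use sheaf cohomology to decide when all the cohomology groups of a family over a Riemann surface are finitely generated. Their proof runs a tree through the exceptional values, much as we run a line. Their criterion concerns all degrees at once, while Theorem~\ref{np} is about the degree $n$.

\subsection{Other covering spaces}

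A class which is detected by an intersection number stays nonzero in any larger manifold of the same dimension. For this reason the proof applies to every covering of the base, as we check in Section~\ref{other}. Let $F$ be a smooth fiber of $f$.

\begin{imain}\label{Cthm}
Let $H<\pi_1(S)$ be a subgroup of index $d\le\infty$, and let $X'\to X$ be the covering with fundamental group $f_{\ast}^{-1}(H)$. Then $b_n(X')\ge d-2b_{n-1}(F)$. In particular, if $X$ is aspherical and $d=\infty$, the group $f_{\ast}^{-1}(H)$ is not of type ${\rm FP}_n$.
\end{imain}

\section{Cycles over two half-planes}\label{proof}

Besides elementary covering theory, we use three textbook facts.
\begin{enumerate}
\item[(i)] A proper smooth submersion is a locally trivial bundle (Ehresmann). Over a half-plane it is therefore trivial.
\item[(ii)] A holomorphic function is locally constant on its critical set. Indeed, this set is locally a finite union of irreducible analytic sets, and the smooth part of each of them is connected and dense.
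\item[(iii)] On an oriented $2n$-manifold, compact or not, the intersection number is a bilinear form on $H_n$. If two cycles meet only at finitely many points, near which they are multiples of transverse disks, it is the sum of the local intersection numbers~\cite[VIII.13]{dold}.
\end{enumerate}

We begin with two observations. The first one is needed only when $q$ is degenerate.

\begin{obs}\label{perturb}
The map $f$ is homotopic to a smooth map $f_0$ which has finitely many critical values, is holomorphic near $q$, and has a nondegenerate critical point at $q$.
\end{obs}

\begin{proof}
Choose a coordinate ball $B=\{|z|\le 1\}$ centered at $q$, containing no other critical point, and mapped by $f$ into a small coordinate disk $\Delta\subset S$. Let $\chi$ be a smooth function supported in the interior of $B$ and equal to $1$ for $|z|\le\frac12$. Put
$$f_0=f+\varepsilon\,\chi(z)\,(z_1^2+\cdots+z_n^2)\quad\text{on }B,\qquad f_0=f\quad\text{elsewhere}.$$
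For small $\varepsilon>0$, this map is homotopic to $f$ and is a submersion on the compact shell $\{\frac12\le|z|\le1\}$. Off the shell it is holomorphic. By (ii), it takes finitely many values on its critical set, which is compact. The point $q$ is still critical, with Hessian matrix ${\rm Hess}_q f+2\varepsilon\,{\rm Id}$. This matrix is invertible for all but finitely many $\varepsilon$.
\end{proof}

\begin{obs}\label{line}
Every closed discrete set $C\subset\C$ is carried into $\R$ by some diffeomorphism of $\C$.
\end{obs}

\begin{proof}
Since $C$ is countable, we can translate it so that the numbers $|c|$, $c\in C$, are nonzero and pairwise distinct. Only finitely many of them lie in any bounded interval. Hence there is a smooth function $\theta:[0,\infty)\to\R$, vanishing near $0$, with $\theta(|c|)=\arg c$ for all $c\in C$. The diffeomorphism $w\mapsto e^{-i\theta(|w|)}w$ sends $c$ to $|c|$.
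\end{proof}

The next proposition constructs the cycles. We write $\Q^{(J)}$ for the space of finitely supported families $(a_x)_{x\in J}$ of rational numbers.

\begin{prop}\label{cycles}
Let $g:M\to\Omega$ be a proper smooth map from a complex $n$-fold to a Riemann surface diffeomorphic to the plane. Assume that its critical values form a closed discrete set, and let $\beta$ be the $(n-1)$-st Betti number of its regular fibers. Let $J\subset M$ be a set of nondegenerate critical points near which $g$ is holomorphic. Then there are a subspace $W\subset\Q^{(J)}$ of codimension at most $2\beta$ and two linear maps $Z^{\pm}:W\to H_n(M)$ such that
\begin{equation}\label{squares}
Z^+(a)\cdot Z^-(b)=\sum_{x\in J}a_xb_x\qquad(a,b\in W).
\end{equation}
\end{prop}

\begin{proof}
By Observation~\ref{line}, there is a diffeomorphism $\phi:\Omega\to\C$ sending all critical values into $\R$. Set $u={\rm Im}(\phi\circ g)$ and $U^{\pm}=\{\pm u>0\}$. By (i), each of the disjoint open sets $U^{\pm}$ is the product of a half-plane and a regular fiber. Thus $\dim H_{n-1}(U^{\pm})=\beta<\infty$.

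Let $x\in J$. In holomorphic coordinates $z$ and $t$ centered at $x$ and $g(x)$, we have $g(z)=Q(z)+O(|z|^3)$ with $Q$ a nondegenerate quadratic form, and ${\rm Im}\,\phi(t)={\rm Re}(\lambda t)+O(|t|^2)$ with $\lambda\ne0$. A linear change of coordinates turns $\lambda Q$ into $z_1^2+\cdots+z_n^2$, and then
$$u(z)=|{\rm Re}\,z|^2-|{\rm Im}\,z|^2+O(|z|^3).$$
So small closed $n$-disks $D_x^+\subset\R^n$ and $D_x^-\subset i\R^n$ centered at $x$ satisfy $D_x^{\pm}\setminus\{x\}\subset U^{\pm}$. They meet transversely at $x$, and we orient them so that their intersection number is $+1$.

Let $W$ be the kernel of the linear map
$$\Q^{(J)}\to H_{n-1}(U^+)\oplus H_{n-1}(U^-),\qquad a\mapsto\Big(\sum a_x[\partial D_x^+],\ \sum a_x[\partial D_x^-]\Big).$$
Its codimension is at most $2\beta$. For $a\in W$, choose $n$-chains $c^{\pm}(a)$ in $U^{\pm}$ with boundary $\sum a_x\partial D_x^{\pm}$. We do this on a basis of $W$ and extend linearly. Then
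$$Z^{\pm}(a)=\sum a_xD_x^{\pm}-c^{\pm}(a)$$
is a cycle supported in $U^{\pm}\cup J$. The cycles $Z^+(a)$ and $Z^-(b)$ can therefore meet only at finitely many points $x\in J$. Near such a point they are equal to $a_xD_x^+$ and $b_xD_x^-$. Formula~\eqref{squares} follows from (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The morphism $(f_0)_{\ast}=f_{\ast}$ is onto, because any loop in $S$ can be pushed off the critical values of $f$, and $f$ is a bundle with connected fiber over their complement. Hence, if $p:\widehat{S}\to S$ is the universal cover, we have
$$\widehat{X}=\{(y,s)\in X\times\widehat{S}\;:\;f_0(y)=p(s)\}.$$
The projection $g:\widehat{X}\to\widehat{S}$ is proper. Its critical values lie over those of $f_0$, so they form a closed discrete set. The surface $\widehat{S}$ is diffeomorphic to the plane, and the set $J$ of lifts of $q$ is infinite since $\pi_1(S)$ is. Proposition~\ref{cycles} gives a space $W$ of infinite dimension such that
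$$Z^+(a)\cdot Z^-(a)=\sum a_x^2>0\qquad\text{for every nonzero }a\in W.$$
Thus $Z^+$ embeds $W$ into $H_n(\widehat{X})$, and its image meets the kernel of the intersection form only in $0$.
\end{proof}

\begin{rem}
When $X$ is aspherical and all critical points are isolated, the cell structure of~\cite{dps} also shows that $\Lambda$ has a classifying space with finite $(n-1)$-skeleton. This is a separate statement from Theorem~\ref{np}, and we do not reprove it.
\end{rem}

\begin{rem}
In Theorem~\ref{A}, it would not be enough to assume that $f$ has some critical point. There are pencils over an elliptic curve which are not submersions and for which $\widehat{X}$ has the homotopy type of a finite complex~\cite[\S 1]{cksw1}.
\end{rem}

\section{Coverings associated with arbitrary subgroups}\label{other}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Let $S'\to S$ be the covering associated with $H$. As above, $X'$ is the pull-back of $S'$ by $f_0$, and the projection $g':X'\to S'$ is proper, with a closed discrete set of critical values. Its regular fibers are diffeomorphic to $F$, by (i) and because $f_0$ and $f$ have the same fibers over $S\setminus\Delta$.

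Let $N\le d$ be an integer and let $J\subset X'$ consist of $N$ lifts of $q$. The diffeomorphisms of a connected surface act transitively on its subsets of any given finite cardinality. So $g'(J)$ lies in an open set $\Omega\subset S'$ diffeomorphic to the plane. Apply Proposition~\ref{cycles} to $M=(g')^{-1}(\Omega)$. Intersection numbers are the same in $M$ and in $X'$, so~\eqref{squares} shows that $W$ embeds into $H_n(X')$. This gives $b_n(X')\ge N-2b_{n-1}(F)$ for every such $N$. If $X$ is aspherical, $X'$ is a classifying space for $f_{\ast}^{-1}(H)$, which proves the last assertion.
\end{proof}

\end{document}
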